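# Backward martingale transport under a first moment: duality in Banach spaces and a sharp uniqueness dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kramkov and Sîrbu solved the backward martingale transport problem for a nondegenerate quadratic form on $\mathbb R^d$ and a terminal law with finite second moment. We prove existence and duality for every $C^1$ objective on a separable Banach space, assuming only a first moment and no growth condition. On a Hilbert space we determine exactly the quadratic forms for which their duality with maximal monotone sets holds. We also settle uniqueness below the second moment. It holds for all integrable laws if and only if the form has at most one negative direction or is negative semidefinite. In every other case it fails for a law with finite moments of all orders $p<2$.

## 1. Introduction

### 1.1 The problem

Let $E$ be a separable real Banach space. Let $\mathcal P_p(E)$ be the set of Borel probability measures with finite $p$-th moment, and let $W_1$ be the Wasserstein distance on $\mathcal P_1$. For $\nu\in\mathcal P_1(E)$, let $\Gamma(\nu)$ be the set of laws of integrable pairs $(X,Y)$ with $Y\sim\nu$ and $\mathbb E[Y|X]=X$. Its elements are called *plans*. We write $\gamma(dx,dy)=\mu(dx)\gamma_x(dy)$, so that $\gamma_x$ has barycenter $x$ for $\mu$-a.e. $x$. A plan *is a map* if $X$ is a Borel function of $Y$.

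Given a continuously Fréchet differentiable $V:E\to\mathbb R$, the problem is to maximize
$$J(\gamma)=\int V(x)\,d\gamma\qquad\text{over }\gamma\in\Gamma(\nu).$$
We put $J(\gamma)=+\infty$ if $V^+$ is not $\mu$-integrable, and $\operatorname{val}(\nu)=\sup_{\Gamma(\nu)}J$. The tangent plane of $V$ at $x$ is
$$\ell_x(y)=V(x)+V'(x)(y-x).$$

In the *quadratic case*, $S$ is a continuous symmetric bilinear form and $V(x)=q(x):=\frac12S(x,x)$. Then
$$\ell_x(y)=S(x,y)-q(x)=q(y)-q(y-x),\tag{1}$$
and $J(\gamma)=\frac12\int S(x,y)\,d\gamma$ when $\nu\in\mathcal P_2$.

A set $G$ is *monotone* if $q(x-x')\ge0$ for all $x,x'\in G$. Let $\mathfrak M(S)$ be the family of maximal monotone sets. For $G\in\mathfrak M(S)$, $y\in E$ and $x\in G$, define
$$\psi_G(y)=\sup_{z\in G}\ell_z(y),\qquad P_G(y)=\operatorname*{argmin}_{z\in G}q(y-z),$$
$$Q_G(x)=\{y\in P_G^{-1}(x):\ x+\varepsilon(x-y)\in P_G^{-1}(x)\text{ for some }\varepsilon>0\}.$$
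The function $\psi_G$ is the Fitzpatrick function of $G$.

### 1.2 Previous results

Let $E=\mathbb R^d$, let $S$ be nondegenerate, and let $\nu\in\mathcal P_2$. The main theorem of Kramkov and Sîrbu [KS1] states that $\max J=\min_G\int\psi_G\,d\nu$. It also states that a pair $(\gamma,G)$ is optimal if and only if $x\in P_G(y)$ on $\operatorname{supp}\gamma$, or equivalently $x\in G$ and $y\in Q_G(x)$ almost surely. The planar case is due to Kramkov and Xu [KX]. Under the same standing assumptions, [KS2] shows that the optimal plan is unique and is a map when $\nu$ does not charge certain hypersurfaces, in particular when $\nu$ has a density.

For nonquadratic $V$ the problem is known as moment persuasion. Dworczak and Kolotilin [DK] prove strong duality for Lipschitz objectives on a compact state space. Malamud and Schrimpf [MS] obtain a projection characterization for $C^1$ objectives on unbounded finite-dimensional domains. They assume that $Y$ is a continuous function of a state with a density, and that $|V|+|V'|\le f(|x|^2)$ for a convex $f$ with $\mathbb E[|Y|^2f(|Y|^2)]<\infty$.

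### 1.3 New results

Let $\Psi$ be the set of proper lower semicontinuous convex functions $\psi:E\to(-\infty,\infty]$ with $\psi\ge V$. We say that $\psi\in\Psi$ **calibrates** a plan $\gamma$ if $\psi(y)=\ell_x(y)$ for $\gamma$-a.e. $(x,y)$. A plan is *calibrated* if some $\psi\in\Psi$ calibrates it.

Call $\nu$ *regular* if every Lipschitz convex function is Gâteaux differentiable $\nu$-a.e. Examples are measures with a density on $\mathbb R^d$ and measures absolutely continuous with respect to a nondegenerate Gaussian measure on $E$ [P].

**Theorem 1.** *Let $V\in C^1(E)$ and $\nu\in\mathcal P_1(E)$.*

1. *There is a calibrated plan in $\Gamma(\nu)$, and*
$$\max_{\gamma\in\Gamma(\nu)}J(\gamma)=\min_{\psi\in\Psi}\int\psi\,d\nu\in(-\infty,\infty].$$
2. *If $\psi$ calibrates $\gamma\in\Gamma(\nu)$, then both are optimal. The converse holds if $\operatorname{val}(\nu)<\infty$.*
3. *A plan is calibrated if and only if it is a $W_1$-limit of finitely supported plans, each optimal for its own $y$-marginal.*
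4. *If $V':E\to E^*$ is injective and $\nu$ is regular, then each $\psi$ calibrates at most one plan in $\Gamma(\nu)$, and that plan is a map.*

When the value is infinite, optimality alone says little. Part 3 shows that calibration is then the natural notion of solution. It plays the role that cyclical monotonicity plays in McCann's extension [M] of Brenier's theorem.

In the quadratic case, consider the following hypotheses.

- **(H1)** For some equivalent norm, $x\mapsto S(x,\cdot)$ is an isometry of $E$ onto $E^*$.
- **(H2)** There is an $S$-orthogonal decomposition $E=E_+\oplus N$ such that $q\ge0$ on $E_+$ and $(N,-S)$ is a Hilbert space.
- **(H3)** $q\le0$ on $E$.

Hypothesis (H1) covers Krein spaces and $F\times F^*$ with the duality pairing, for $F$ reflexive. Hypothesis (H2) covers every form on $\mathbb R^d$.

**Theorem 2.** (i) *Assume one of (H1)–(H3), and let $\nu\in\mathcal P_1(E)$. Then*
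$$\max_{\gamma\in\Gamma(\nu)}\int q(x)\,d\gamma=\min_{G\in\mathfrak M(S)}\int\psi_G\,d\nu.\tag{2}$$
*For $\gamma\in\Gamma(\nu)$ and $G\in\mathfrak M(S)$, consider the conditions:*

- (a) *$\gamma$ and $G$ are optimal in (2);*
- (b) *$x\in P_G(y)$ for all $(x,y)\in\operatorname{supp}\gamma$;*
- (c) *for $\mu$-a.e. $x$, we have $x\in G$ and $\gamma_x(\overline{Q_G(x)})=1$.*

*Then (b) $\Leftrightarrow$ (c) $\Rightarrow$ (a), and all three are equivalent if $\operatorname{val}(\nu)<\infty$. A plan is calibrated if and only if it satisfies (b) for some $G$. In particular, pairs satisfying (b) always exist.*

(ii) *Let $E$ be a Hilbert space, and identify $S$ with a bounded self-adjoint operator. Then (2) holds for every $\nu\in\mathcal P_1(E)$ if and only if either $S\le0$ or $0$ is not an accumulation point of the negative spectrum of $S$. Otherwise (2) fails for a centered Gaussian measure.*

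The value is finite if $\nu\in\mathcal P_2$, and $Q_G(x)$ is closed in finite dimension. Thus Theorem 2 contains the main theorem of [KS1]. Under (H2), the choice $G=E_+$ gives $\psi_G(y)=q(y_+)$, where $y_+$ is the component of $y$ in $E_+$. So the full equivalence needs a second moment only for that component.

We say that **uniqueness holds at $\nu$** if any two functions that calibrate plans in $\Gamma(\nu)$ agree $\nu$-a.e. Equivalently, each such function calibrates every calibrated plan in $\Gamma(\nu)$. By Theorem 1(2), uniqueness holds whenever the value is finite. Let $n_-(S)$ be the supremum of the dimensions of the subspaces on which $S$ is negative definite.

**Theorem 3.** *Let $S$ be any continuous symmetric bilinear form on $E$.*

(i) *If $n_-(S)\le1$ or $q\le0$, then uniqueness holds at every $\nu\in\mathcal P_1(E)$. If moreover $S$ is nondegenerate and $\nu$ is regular, then $\Gamma(\nu)$ contains exactly one calibrated plan. This plan is a map, and it is the $W_1$-limit of any sequence of calibrated plans whose $y$-marginals converge to $\nu$ in $W_1$.*

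(ii) *In every other case, uniqueness fails at some $\nu\in\bigcap_{1\le p<2}\mathcal P_p(E)$. If $E=\mathbb R^d$ and $S$ is nondegenerate, then $\nu$ can be chosen with a density and with two distinct calibrated maps.*

Part (i) includes the planar model of [KX]. Part (ii) shows that the analogue of McCann's uniqueness theorem is false already for the form $t^2-z_1^2-z_2^2$ on $\mathbb R^3$. For that form the exponent $2$ in the uniqueness theorem of [KS2] cannot be lowered.

Theorem 1 does not cover the nondifferentiable objectives allowed in [DK]. Outside Hilbert spaces we claim only the sufficiency of (H1)–(H3).

**Sources of the methods.** Condition (M) below is the finite form of the first-order condition of [KX, KS1]. Passing to the limit in such a condition follows [M]. The finitely supported case uses concavification as in [KG]. Lemma 3.2 adapts arguments on minimal convex functions from [MLS, GMS].

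## 2. Proof of Theorem 1

Every $\psi\in\Psi$ has a continuous affine minorant, so $\int\psi\,d\nu\in(-\infty,\infty]$. For $\gamma\in\Gamma(\nu)$, Jensen's inequality gives
$$V(x)\le\psi(x)\le\int\psi\,d\gamma_x,\qquad \int\ell_x\,d\gamma_x=V(x)\qquad\text{for $\mu$-a.e. }x.\tag{3}$$

**Lemma 2.1.** *Let $\psi\in\Psi$. If $\psi(x)=V(x)$, then $\ell_x\le\psi$. If $\psi(y)\le\ell_x(y)$ holds $\gamma$-a.e., then $\operatorname{supp}\gamma$ lies in the closed set*
$$\Lambda_\psi=\{(x,y):\psi(x)=V(x),\ \psi(y)=\ell_x(y)\}.$$
*In particular, $\psi$ then calibrates $\gamma$.*

*Proof.* If $\psi(x)=V(x)$ and $0<t\le1$, convexity gives
$$\psi(y)-\psi(x)\ge\frac{V(x+t(y-x))-V(x)}t.$$
Letting $t\downarrow0$ proves the first claim. Hence $\Lambda_\psi=\{\psi(x)\le V(x),\ \psi(y)\le\ell_x(y)\}$, which is closed. Under the second hypothesis, this set has full $\gamma$-measure by (3). ∎

**Lemma 2.2.** *A plan $\gamma$ is calibrated if and only if*
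$$\sum_it_i\,\ell_{x_i}(y_i)\ge V\Big(\sum_it_iy_i\Big)\tag{M}$$
*for all finite families $(x_i,y_i)\in\operatorname{supp}\gamma$ and all $t_i\ge0$ with $\sum t_i=1$. Consequently, a plan that is a weak limit of calibrated plans is calibrated.*

*Proof.* Necessity follows from Lemma 2.1 and the convexity of $\psi\ge V$.

Conversely, assume (M). Let $f(y)$ be the infimum of the left side of (M) over all families with $\sum t_iy_i=y$, where $\inf\emptyset=\infty$. Then $f$ is convex, $f\ge V$, and $f(y)\le\ell_x(y)$ on $\operatorname{supp}\gamma$. Since $V$ is continuous, the lower semicontinuous envelope of $f$ belongs to $\Psi$. It calibrates $\gamma$ by Lemma 2.1.

If $\gamma_n\to\gamma$ weakly, every point of $\operatorname{supp}\gamma$ is a limit of points of $\operatorname{supp}\gamma_n$. So (M) passes to the limit. ∎

**Lemma 2.3.** *If $\nu_n\to\nu$ in $W_1$ and $\gamma_n\in\Gamma(\nu_n)$, then a subsequence of $(\gamma_n)$ converges in $W_1$ to an element of $\Gamma(\nu)$.*

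*Proof.* Relative compactness in $W_1$ is equivalent to tightness together with uniform integrability of the norm. The $\nu_n$ have both properties. Taking closed convex hulls of large compact sets containing $0$, we find compact convex sets $C_j$ with
$$\sup_n\int\operatorname{dist}(y,C_j)\,d\nu_n\le4^{-j}.$$
The function $\operatorname{dist}(\cdot,C_j)$ is convex, so the same bound holds for the $x$-marginals $\mu_n$. The set $\bigcap_{j>i}\{\operatorname{dist}(\cdot,C_j)\le2^{-j}\}$ is closed and totally bounded. By Markov's inequality it has $\mu_n$-measure at least $1-2^{-i}$. Thus $(\mu_n)$ is tight. Jensen's inequality for $(\|\cdot\|-R)^+$ gives uniform integrability.

Hence a subsequence of $(\gamma_n)$ converges in $W_1$. For bounded continuous $f$ and $\lambda\in E^*$, the identity $\int f(x)\lambda(y-x)\,d\gamma_n=0$ passes to the limit. So the limit belongs to $\Gamma(\nu)$. ∎

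**Existence of a calibrated plan.** First let $\nu$ be supported on $\{y^1,\dots,y^n\}$. Identify measures on this set with vectors $\pi\in\mathbb R^n_+$. For $\pi\ne0$, let $|\pi|$ be its mass and $\bar\pi$ its barycenter, and put $\Phi(\pi)=|\pi|V(\bar\pi)$. Then $\partial_j\Phi(\pi)=\ell_{\bar\pi}(y^j)$.

Maximize $\sum_k\Phi(\pi^k)$ over finite decompositions $\nu=\sum_k\pi^k$ into nonzero measures. The maximum is attained, because the convex hull of the compact set $\{(\pi,\Phi(\pi)):|\pi|=1\}$ is compact. For a maximizer, put $\gamma=\sum_k\delta_{\bar\pi^k}\otimes\pi^k\in\Gamma(\nu)$.

Take $(x_i,y_i)$ and $t_i$ as in (M). For each $i$, some $\pi^k$ has barycenter $x_i$ and charges $y_i$. For small $\varepsilon>0$, remove the mass $\varepsilon t_i\delta_{y_i}$ from that component, and add the new component $\varepsilon\sum t_i\delta_{y_i}$. The objective changes by
$$\varepsilon\Big[V\Big(\sum t_iy_i\Big)-\sum t_i\ell_{x_i}(y_i)\Big]+o(\varepsilon).$$
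This change is nonpositive, so (M) holds and $\gamma$ is calibrated.

A general $\nu\in\mathcal P_1(E)$ is a $W_1$-limit of finitely supported measures. Lemmas 2.3 and 2.2 then give a calibrated plan in $\Gamma(\nu)$.

**Parts 1 and 2.** Integrating (3) gives $J(\gamma)\le\int\psi\,d\nu$ for all $\gamma$ and $\psi$, with equality if $\psi$ calibrates $\gamma$. This proves part 1 and the first half of part 2.

If $\gamma$ and $\psi$ are optimal and the value is finite, then $V(x)=\psi(x)=\int\psi\,d\gamma_x$ for $\mu$-a.e. $x$. For such $x$, the function $\psi-\ell_x$ is nonnegative by Lemma 2.1 and has zero $\gamma_x$-integral. Thus $\psi$ calibrates $\gamma$.

**Part 3.** A finitely supported optimal plan has finite value, so it is calibrated by parts 1 and 2. By Lemma 2.2, so is any plan that is a limit of such plans.

Conversely, let $\psi$ calibrate $\gamma$. Let $\mathcal K$ be the convex set of finitely supported plans carried by $\Lambda_\psi$, with arbitrary $y$-marginals. Each is optimal for its own marginal by part 2.

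For $\mu$-a.e. $x$, the measure $\gamma_x$ is carried by the section $\{y:(x,y)\in\Lambda_\psi\}$, which is closed and convex. Take conditional expectations of $y$ under $\gamma_x$ along increasing finite $\sigma$-algebras that generate the Borel sets. They take values in this section, have mean $x$, and converge to $y$ in $L^1(\gamma_x)$. Hence $\delta_x\otimes\gamma_x$ lies in the $W_1$-closure $\overline{\mathcal K}$.

If $x_1,x_2,\dots$ are independent with law $\mu$, then almost surely $\frac1n\sum_{i\le n}\delta_{x_i}\otimes\gamma_{x_i}\to\gamma$ in $W_1$. This follows from the strong law of large numbers, applied to the norm and to a countable convergence-determining family of bounded continuous functions. Since $\overline{\mathcal K}$ is closed and convex, it contains $\gamma$.

**Part 4.** Suppose $\psi$ calibrates a plan. For large integers $R$, put
$$\psi_R=\sup\{\ell_x:\ \psi(x)=V(x),\ \|V'(x)\|\le R\}.$$
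This function is bounded above by the proper function $\psi$, so it is finite, convex and $R$-Lipschitz.

If $(x,y),(x',y)\in\Lambda_\psi$ and $x\ne x'$, then $V'(x)$ and $V'(x')$ are distinct subgradients of $\psi_R$ at $y$ for large $R$. By regularity, $\{x:(x,y)\in\Lambda_\psi\}$ has at most one point for $\nu$-a.e. $y$. Under any plan calibrated by $\psi$, the conditional law of $x$ given $y$ must be the Dirac mass at that point. ∎

## 3. Proof of Theorem 2

From now on $V=q$. By (1), $\psi_G(y)=q(y)-\inf_{x\in G}q(y-x)$. For maximal monotone $G$ it follows that
$$\psi_G\in\Psi,\qquad G=\{\psi_G=q\},\qquad\Lambda_{\psi_G}=\{(x,y):x\in P_G(y)\}.\tag{4}$$
By Lemma 2.1, condition (b) therefore says exactly that $\psi_G$ calibrates $\gamma$.

**Lemma 3.1.** *Let $\rho\in\mathcal P_1(E)$ have barycenter $x$ and be carried by a closed convex set $C$. Put*
$$L_0=\{w:\ x\pm\varepsilon w\in C\text{ for some }\varepsilon>0\},\qquad Q=C\cap(x+L_0).$$
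*Then $L_0$ is a linear subspace and $\operatorname{supp}\rho\subset\overline Q$.*

*Proof.* The first claim follows from $x\in C$ and convexity. Let $U$ be a ball centered at a point of $\operatorname{supp}\rho$, and let $t=\rho(U)>0$. The barycenter $y'$ of $\rho(\cdot\,|U)$ lies in $C\cap\overline U$. If $t=1$, then $y'=x$. Otherwise $x=ty'+(1-t)y''$, where $y''\in C$ is the barycenter of $\rho(\cdot\,|U^c)$. In both cases $y'\in Q$. Now shrink $U$. ∎

For $x\in G$, the set $C=P_G^{-1}(x)=\{\psi_G\le\ell_x\}$ is closed and convex, and the corresponding $Q$ is $Q_G(x)$. Thus (b) implies (c). Conversely, (c) implies that $\psi_G$ calibrates $\gamma$, since $\overline Q\subset C$.

**Lemma 3.2.** *Let $K$ be a Banach space with a symmetric form $S$ such that $w\mapsto S(w,\cdot)$ is an isometry onto $K^*$. Let $f\ge q$ be a proper convex function on $K$. Then there is a monotone set $G\subset K$ such that:*

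- *$\ell_z\le f$ for all $z\in G$;*
- *for every $x\in K$ there is $w$ with $x+w\in G$ and $q(w)=-\frac12\|w\|^2$.*

*Proof.* The infimum of a chain of convex functions above $q$ is convex. By Zorn's lemma, there is a minimal convex $h$ with $q\le h\le f$. Put $G=\{z:\ell_z\le h\}$.

Let $z\in G$. By (1), $h(y)-\ell_z(y)\ge\max\{0,q(y-z)\}$. Hence, if $h(y)<\infty$ and $t\in[0,1]$,
$$(1-t)q(z)+th(y)-q\big((1-t)z+ty\big)=t\big(h(y)-\ell_z(y)\big)-t^2q(y-z)\ge0.$$
So the convex hull of the point $(z,q(z))$ and the epigraph of $h$ lies in the epigraph of $q$. Minimality gives $h(z)=q(z)$. For $z,z'\in G$ we obtain $q(z'-z)=h(z')-\ell_z(z')\ge0$, so $G$ is monotone.

Fix $x\in K$. We have $h\ge q\ge\ell_x-\frac12\|\cdot-x\|^2$, and the last function is continuous and concave. By the Hahn–Banach theorem, a continuous affine function $a$ lies between it and $h$. Write
$$a=\ell_x+S(w,\cdot-x)+c.$$
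The lower bound on $a$ gives $c\ge\frac12\|w\|^2\ge-q(w)$. Therefore
$$\ell_{x+w}=\ell_x+S(w,\cdot-x)-q(w)\le a\le h,$$
and $x+w\in G$. The two outer functions agree at $x+w$. Hence $c=-q(w)$, which forces $q(w)=-\frac12\|w\|^2$. ∎

**Proof of (i).** Let $\psi$ calibrate $\gamma$. It suffices to find $G\in\mathfrak M(S)$ with $\psi_G\le\psi$. Indeed, $\psi_G$ then calibrates $\gamma$ by Lemma 2.1, and the remaining assertions follow from Theorem 1 and (4).

*Under (H1),* apply Lemma 3.2 to $f=\psi$. If $G\cup\{x\}$ is monotone, the vector $w$ given by the lemma satisfies $q(w)\ge0$. So $w=0$ and $x\in G$. Thus $G$ is maximal.

*Under (H2),* let $K_+$ be the Hilbert space obtained from $(E_+,S)$ by factoring out null vectors and completing. Give $K=K_+\oplus N$ the Hilbert sum norm and the natural extension of $S$. The canonical map $\iota:E\to K$ preserves $S$.

Apply Lemma 3.2 to the convex function $f(k)=\inf\{\psi(y):\iota y=k\}$, and let $G\subset E$ be the preimage of the resulting set. Then $G$ is monotone and $\ell_z\le\psi$ for $z\in G$. In $K$, the identity $q(w)=-\frac12\|w\|^2$ means that $w\in N$. So every $x\in E$ has a translate $x+w\in G$ with $w\in N$, and maximality follows as before.

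*Under (H3),* choose $x$ with $\psi(x)=q(x)$, which exists by Lemma 2.1. By Cauchy–Schwarz, $\{q=0\}=\ker S$. So $G=x+\ker S$ is maximal monotone, and $\psi_G=\ell_x\le\psi$. ∎

**Proof of (ii).** Let $E_+$ and $N$ be the spectral subspaces of $S$ for $[0,\infty)$ and $(-\infty,0)$. If the negative spectrum stays away from $0$, then (H2) holds. If $S\le0$, then (H3) holds.

Suppose neither condition holds. The operator $R=(-S|_N)^{1/2}$ is injective and self-adjoint on $N$, and $0$ is in its spectrum. So its range is dense and is not all of $N$. Choose a unit vector $c\in N\setminus\operatorname{ran}R$, and choose $u\in E_+$ with $S(u,u)=1$. Put
$$L=\{w+\langle Rw,c\rangle u:\ w\in N\}.$$
This is a closed subspace. On it $2q=\langle Rw,c\rangle^2-\|Rw\|^2\le0$.

Let $\nu$ be a centered Gaussian measure with support $L$. Every plan in $\Gamma(\nu)$ has $x\in L$ almost surely. So $\operatorname{val}(\nu)=0$, and $\delta_0\otimes\nu$ is optimal.

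Suppose that $\int\psi_G\,d\nu=0$ for some $G\in\mathfrak M(S)$. By Theorem 1(2) and Lemma 2.1, $\psi_G=0$ on $L$. For $x=x_++x_-\in G$, the linear functional $S(x,\cdot)$ is then bounded above on $L$, so it vanishes there:
$$\langle Rw,\ S(x,u)c-Rx_-\rangle=0\qquad\text{for all }w\in N.$$
Thus $Rx_-=S(x,u)c$. Since $c\notin\operatorname{ran}R$, we get $S(x,u)=0$ and $x_-=0$. Hence $G\subset E_+\setminus\{u\}$. As $E_+$ is monotone, this contradicts the maximality of $G$. ∎

## 4. Proof of Theorem 3(i)

Suppose first that $q\le0$, and let $\psi$ calibrate $\gamma$. By Lemma 2.1 and (1), $\operatorname{supp}\mu$ is monotone, so it lies in one coset of $\ker S$. This coset contains the common barycenter $\bar y$ of $\mu$ and $\nu$. Therefore $\psi=\ell_{\bar y}$ holds $\nu$-a.e., which proves uniqueness.

Now let $n_-(S)\le1$, and let $\psi_i$ calibrate $\gamma^i\in\Gamma(\nu)$ for $i=1,2$. The difference $\psi_1-\psi_2$ is not known to be integrable, so we compare the functions
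$$r_i=\sqrt{2(\psi_i-q)}.$$
By (1), $r_i(y)^2=-2q(y-x)\le\|S\|\,\|y-x\|^2$ holds $\gamma^i$-a.e. Hence $r_i\in L^1(\nu)$. Put $A=\{r_2<r_1\}$ and $B=\{r_2>r_1\}$. We claim that
$$\int_Ar_1\,d\nu\le\int_Br_1\,d\nu.\tag{5}$$

It suffices to prove (5) with $\gamma^1_x$ in place of $\nu$, for almost every $x$. For such $x$, apply Lemma 3.1 to $\rho=\gamma^1_x$ and the closed convex set $C=\{\psi_1=\ell_x\}$. For $y\in C$ we have $q(y-x)=q(y)-\psi_1(y)\le0$. Thus $q\le0$ on the subspace $L=\overline{L_0}$, and $\gamma_x^1$ is carried by the convex set $D=C\cap(x+L)$.

There is $\xi\in E^*$ with $2q=-\xi^2$ on $L$. If $q$ vanishes on $L$, take $\xi=0$. Otherwise choose $v\in L$ with $S(v,v)=-1$, and take $\xi=-S(v,\cdot)$. For $w\in L$, the vector $w-\xi(w)v\in L$ is $S$-orthogonal to $v$. Its scalar square cannot be negative because $n_-(S)\le1$, so it is zero. This gives $2q(w)=-\xi(w)^2$.

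Put $\eta(y)=\xi(y-x)$. Then $r_1=|\eta|$ on $D$, and $\int\eta\,d\gamma^1_x=0$. If $\eta$ vanishes on $A\cap D$, there is nothing to prove. Otherwise, changing the sign of $\xi$ if necessary, take $y\in A\cap D$ with $\eta(y)>0$.

We show that $D\cap\{\eta<0\}\subset B$. Suppose $y'\in D\setminus B$ and $\eta(y')<0$. Then $\psi_2(y)<\ell_x(y)$ and $\psi_2(y')\le\ell_x(y')$. Let $y''$ be the point of the open segment $(y,y')$ at which $\eta=0$. Convexity gives
$$\psi_2(y'')<\ell_x(y'')=q(y''),$$
which contradicts $\psi_2\ge q$.

It follows that $A\cap D\subset\{\eta\ge0\}$, and so
$$\int_Ar_1\,d\gamma^1_x\le\int\eta^+\,d\gamma^1_x=\int\eta^-\,d\gamma^1_x\le\int_Br_1\,d\gamma^1_x.$$
This proves (5). Combining it with the same inequality for the indices exchanged, we get
$$\int_Ar_1\,d\nu\le\int_Br_1\,d\nu\le\int_Br_2\,d\nu\le\int_Ar_2\,d\nu\le\int_Ar_1\,d\nu<\infty.$$
All these terms are equal, so $\nu(A)=\nu(B)=0$. Uniqueness holds at $\nu$.

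If $S$ is nondegenerate and $\nu$ is regular, Theorem 1(1) and (4) now give exactly one calibrated plan, and it is a map. The convergence statement follows from Lemmas 2.2 and 2.3. ∎

## 5. Proof of Theorem 3(ii)

We first work in $F=\mathbb R\times\mathbb R^2$ with $2q(t,z)=t^2-|z|^2$.

### 5.1 Two maximal monotone sets

Let $e_k=(1,0)$ for even $k$ and $e_k=(0,1)$ for odd $k$. Put
$$a_k=\exp(k^2),\qquad m_k=\frac{k!}{a_k^2},\qquad b_k=\frac{a_k^2}{k\,a_{k-1}}\ge a_k.$$
For $k\ge1$, let $\varphi_k$ be the odd Lipschitz function whose derivative is the indicator of $\{\sigma:a_k/4<|\sigma|<3a_k\}$. These sets are pairwise disjoint. So the locally finite sum
$$g=\tfrac12\sum_{k\ge1}\varphi_k\,e_k:\ \mathbb R\to\mathbb R^2$$
is odd and $\frac12$-Lipschitz. Define
$$G_1=\mathbb R\times\{0\},\qquad G_2=\{(\sigma,g(\sigma)):\sigma\in\mathbb R\}.$$
Both are graphs of $1$-Lipschitz functions on all of $\mathbb R$, so both are maximal monotone. Clearly $P_{G_1}(t,z)=\{(t,0)\}$.

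**Lemma 5.1.** *For all sufficiently large $k$ the following holds. Suppose that*
$$|s-a_k|\le1,\qquad-1.1\,a_k\le\tau\le2.1\,a_k,\qquad|\beta|\le15\,b_k.$$
*Put $x=(s,g(s))$ and $y=x+(\tau,\ 2\tau e_k+\beta e_{k+1})$. Then $x\in P_{G_2}(y)$.*

*Proof.* Let $\zeta=2\tau e_k+\beta e_{k+1}$, so that $|\zeta|\le20b_k$. For $x'=(\sigma,g(\sigma))$, put $\delta=\sigma-s$ and $\Delta_j=\varphi_j(\sigma)-\varphi_j(s)$. Expanding the squares gives
$$2q(y-x')-2q(y-x)=\big(\delta^2-|g(\sigma)-g(s)|^2\big)+2\tau(\Delta_k-\delta)+\sum_{j\ne k}\Delta_j\,\zeta\cdot e_j.\tag{6}$$
The first term is at least $\frac34\delta^2$.

For the second term, we use $(r-c)^+\le r^2/(4c)$ for $c>0$. If $\delta\ge0$, then
$$0\ge\Delta_k-\delta=-\big(\delta-(3a_k-s)\big)^+\ge-\frac{\delta^2}{8a_k-4}.$$
If $\delta\le0$, then
$$0\le\Delta_k-\delta\le\big(|\delta|-(s-a_k/4)\big)^+\le\frac{\delta^2}{3a_k-4}.$$
So, as $k\to\infty$, the second term is at least
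$$-\max\Big\{\frac{4.2\,a_k}{8a_k-4},\ \frac{2.2\,a_k}{3a_k-4}\Big\}\,\delta^2=-\Big(\frac{11}{15}+o(1)\Big)\delta^2.$$

For the third term, let $k$ be large.

- If $j<k$ and $\Delta_j\ne0$, then $\sigma<3a_{k-1}$, so $|\delta|\ge a_k/2$. Hence $|\Delta_j|\le6a_j\le24a_j\delta^2/a_k^2$.
- If $j>k$ and $\Delta_j\ne0$, then $|\sigma|>a_j/4$, so $|\delta|\ge a_j/8$. Hence $|\Delta_j|\le|\delta|\le8\delta^2/a_j$.

Since $a_{k-1}a_{k+1}\ge a_k^2$, summing gives
$$\sum_{j\ne k}|\Delta_j|\le\Big(\frac{48a_{k-1}}{a_k^2}+\frac{16}{a_{k+1}}\Big)\delta^2\le\frac{64\,\delta^2}{k\,b_k}.$$
So the third term is at least $-1280\,\delta^2/k$. As $\frac34>\frac{11}{15}$, the right side of (6) is nonnegative for all $\sigma$ once $k$ is large. ∎

### 5.2 A discrete measure that is balanced for both projections

Fix a large $k_0$ and parameters $u,h\in[-1,1]$. Put $t_{k_0-1}=h$, and for $k\ge k_0$ define
$$s_k=a_k+u,\qquad x_k=(s_k,g(s_k)),\qquad t_k=3s_k-h-t_{k-1},$$
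$$\tau_k^0=h-s_k,\qquad\tau_k^-=t_{k-1}-s_k,\qquad\tau_k^+=t_k-s_k.$$
The three numbers $\tau_k^i$ sum to zero. By induction, $|t_k|\le4a_k$. Hence $(\tau_k^0,\tau_k^-,\tau_k^+)/a_k\to(-1,-1,2)$, uniformly in $u$, $h$ and $k_0\le k$. We choose $k_0$ so large that, for all $k\ge k_0$, Lemma 5.1 applies and every $\tau_k^i$ is nonzero and lies in $[-1.1a_k,\,2.1a_k]$.

For $i\in\{0,-,+\}$, set
$$y_k^i=x_k+(\tau_k^i,\ 2\tau_k^ie_k+\beta_k^ie_{k+1}),$$
with $\beta^i_k$ chosen below. Let $z_k^i$ be the $\mathbb R^2$-component of $y_k^i$. The number
$$\alpha_k^i:=z_k^i\cdot e_k=g(s_k)\cdot e_k+2\tau_k^i$$
does not depend on the $\beta$'s, and $|\alpha_k^i|\le6a_k$. Put $\beta_{k_0}^-=0$, and for $k\ge k_0$ define
$$\beta_k^+=-g(s_k)\cdot e_{k+1}-\frac{m_{k+1}}{m_k}\alpha_{k+1}^-,\qquad
\beta_{k+1}^-=-g(s_{k+1})\cdot e_k-\frac{m_k}{m_{k+1}}\alpha_k^+,\qquad
\beta_k^0=-\beta_k^--\beta_k^+.$$
Since $e_{k+2}=e_k$, these choices give
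$$\tfrac13\big(y_k^0+y_k^-+y_k^+\big)=x_k,\qquad m_kz_k^++m_{k+1}z_{k+1}^-=0.\tag{7}$$
We have $|g(s_k)|\le a_k$, $m_{k+1}a_{k+1}/m_k\le a_k$, and $m_{k-1}a_{k-1}/m_k=b_k$. Therefore
$$|\beta_k^\pm|\le7b_k,\qquad|\beta_k^0|\le14b_k.\tag{8}$$

Define two measures on $F\times F$:
$$\kappa_{u,h}=\sum_{k\ge k_0}m_k\sum_i\delta_{(x_k,y_k^i)},\qquad\lambda_{u,h}=\kappa_{u,h}+(-\mathrm{id})_\#\kappa_{u,-h}.$$
The total mass of $\lambda_{u,h}$ does not depend on $(u,h)$. Its moments of order $p<2$ are bounded uniformly in $(u,h)$, because $|x_k|+|y_k^i|=O(b_k)$ and
$$\sum_km_kb_k^p=\sum_kk!\,k^{-p}\exp\big((p-2)k^2+p(2k-1)\big)<\infty.$$

By (7), $\lambda_{u,h}$ has the martingale property. Its $x$-marginal is symmetric, since $x_k$ does not depend on $h$. Writing $y=(t,z)$, we deduce that $\int z\,d\lambda_{u,h}=0$. For every bounded Borel function $f$ it follows that
$$\int f(t)\,z\,d\lambda_{u,h}=\int\big(f(t)-f(h)\big)z\,d\lambda_{u,h}=0.\tag{9}$$
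To see the last equality, consider first $\kappa_{u,h}$. The atoms $y_k^0$ and $y_{k_0}^-$ have first coordinate $h$, so they contribute nothing. The remaining atoms form pairs $y_k^+,y_{k+1}^-$ with common first coordinate $t_k$, and each pair cancels by (7). The same argument applies to the reflection of $\kappa_{u,-h}$, whose unpaired atoms also have first coordinate $h$.

### 5.3 Smoothing

In the definition of $\kappa_{u,h}$, replace each $y_k^i$ by $y_k^i+(0,we_{k+1})$, with $w$ uniform on $[-1,1]$. This changes neither $x$, nor $t$, nor the mean of $z$. So the martingale property and (9) are preserved.

Now average $\lambda_{u,h}$ over $(u,h)$ uniform on $[-1,1]^2$, and normalize. Let $(X_2,Y)$ have the resulting law, write $Y=(T,Z)$, and put $X_1=(T,0)$. The law $\nu$ of $Y$ has finite moments of all orders $p<2$. By (9), $\mathbb E[Z|T]=0$. Together with (8) and Lemma 5.1, and since $G_2=-G_2$, this gives
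$$\mathbb E[Y|X_j]=X_j,\qquad X_j\in P_{G_j}(Y)\quad\text{a.s.},\qquad j=1,2.$$
So $\psi_{G_j}$ calibrates the law of $(X_j,Y)$. Moreover $X_1\ne X_2$ almost surely, because every $\tau_k^i$ is nonzero.

To see that $\nu$ has a density, fix $k$ and $i$ and consider the map
$$(u,h,w)\mapsto y_k^i+(0,we_{k+1})=(t,z).$$
It is affine, since $g(s_j)=g(a_j)+\frac u2e_j$ for all $j\ge k_0$. It is also injective:

- The quantity $z\cdot e_k-2t=g(a_k)\cdot e_k-2a_k-\frac32u$ determines $u$.
- Then $t$ determines $h$, because the coefficient of $h$ in $t_j$ is alternately $1$ and $-2$.
- Finally, $z\cdot e_{k+1}$ determines $w$.

Thus $\nu$ is a countable mixture of uniform laws on nondegenerate parallelepipeds.

By Theorem 1(4), both plans are maps, and they are distinct. If $\psi_{G_1}=\psi_{G_2}$ held $\nu$-a.e., one function would calibrate both plans, contradicting Theorem 1(4). So uniqueness fails at $\nu$.

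### 5.4 General forms

Suppose that $n_-(S)\ge2$ and $q(v)>0$ for some $v\in E$. Take a negative definite plane, and subtract from $v$ its $S$-orthogonal projection on that plane. The resulting vector still has $q>0$. Together with the plane, it spans a copy of $F$ in $E$.

Place the example above in this subspace, and extend $\psi_{G_1}$ and $\psi_{G_2}$ by $+\infty$ outside it. The extensions belong to $\Psi$, calibrate the two plans, and do not agree $\nu$-a.e.

Finally, let $E=\mathbb R^d$ and let $S$ be nondegenerate. Write $E=F\oplus F_+\oplus F_-$ as an $S$-orthogonal sum, with $\pm S$ positive definite on $F_\pm$. Let $Y_\pm$ be nondegenerate centered Gaussian vectors in $F_\pm$, independent of each other and of $(X_2,Y)$. Then $\widetilde Y=Y+Y_++Y_-$ has a density and finite moments of all orders $p<2$. The pairs $(X_j+Y_+,\widetilde Y)$, $j=1,2$, define two distinct maps. They are calibrated by the functions $y\mapsto\psi_{G_j}(y_F)+q(y_+)$. ∎
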